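\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\fm{\mathfrak{m}}
\def\Tame{\mathsf{Tame}}
\def\Alt{\mathsf{Alt}}
\def\Pic{\operatorname{Pic}}
\def\Sym{\operatorname{Sym}}
\def\Spec{\operatorname{Spec}}
\def\End{\operatorname{End}}
\def\Res{\operatorname{Res}}
\def\pr{\operatorname{pr}}

\title{Alternating Catalan numbers in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In characteristic 2, a tamely ramified map from a general curve of genus $g\geq 2$ to the projective line has degree at least $2g+1$. We count the maps of degree $2g+1$. The answer is a positive sum of Catalan numbers for even $g$ and is zero for odd $g$. Each map has multiplicity $2^g$ in the fiber of the Hurwitz space over the moduli space of curves. As a consequence, we find how many of the alternating covers counted by Farkas, Moschetti, Naranjo, and Pirola in characteristic 0 have good reduction at 2. The proof is by excess intersection and also counts the pseudotame covers of degree $2g+1$ with any number of wild points.
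\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Alternating Catalan numbers}

A general complex curve of genus $2j$ is a degree $j+1$ cover\footnote{Covers are always counted up to automorphisms of the target.} of $\PP^1$ in exactly
$$C_j=\frac{1}{j+1}\binom{2j}{j}$$
ways. The count goes back to Castelnuovo \cite{Cast}. The local monodromies of these covers are transpositions, and there is a parallel question for 3-cycles.

Let $g\geq 2$. An {\em odd cover} is a map
$$f:X\rightarrow \PP^1$$
of degree $2g+1$, from a nonsingular connected projective curve of genus $g$, with $3g$ ramification points of index 3 lying over distinct points of $\PP^1$. Odd covers form a Hurwitz stack $\cH_g$ over $\mathbb{Z}[1/3]$. By the deformation theory of tame covers \cite{Ful,Wew}, a family of odd covers is locally of the form $u\mapsto u^3$ at each ramification point, and $\cH_g$ is \'etale over the moduli of the branch points. Hence, the forgetful map
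$$\varphi:\cH_g\rightarrow \cM_g$$
is a morphism between smooth stacks of relative dimension $3g-3$.

In characteristic 0, Magaard and V\"olklein \cite{MV} proved that $\varphi$ is dominant for $g\geq 3$. The degree is the {\em alternating Catalan number}, calculated by Farkas, Moschetti, Naranjo, and Pirola \cite[Theorem 1.1]{FMNP}:
\begin{equation}\label{alt}
\Alt_g=16^g\sum_{i=0}^g(-2)^i\binom{g}{i}C_{2g-i}\, .
\end{equation}

\subsection{Tame covers in characteristic 2}

Let $k$ be an algebraically closed field of characteristic 2. Simple ramification is wild over $k$, so Fulton's construction of tame covers \cite{Ful} does not apply. The mildest tame ramification has index 3.

Even the existence of tame covers over $k$ was open for a long time. Schr\"oer \cite{Sch} constructed families of curves with only triple ramification. Bouw and Wewers \cite{BW} found tame covers on the generic curve, and Sugiyama and Yasuda \cite{SY} found them on every curve. See \cite{KLW} for fields which are not algebraically closed.

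Let $X$ be a general curve of genus $g$ over $k$. By a dimension count (Proposition \ref{dim}), $X$ has no tame cover of degree less than $2g+1$. The tame covers of degree $2g+1$ are odd covers, and there are finitely many. Castelnuovo's problem for tame covers is to calculate
$$\Tame_g=\#\,\{\,\text{tame covers $X\rightarrow\PP^1$ of degree $2g+1$}\,\}\, .$$

By \cite[Theorem 1(b)]{BW}, $\Tame_g$ is positive for even $g$. The case of odd $g$ is left open there, with the expectation that covers exist as in characteristic 0. To our knowledge, no value of $\Tame_g$ appears in the literature. Formula \eqref{alt} is proven by degeneration to admissible covers. The method is not available over $k$, since tame covers can have wild or inseparable limits.

\subsection{Results for tame covers}

Our main result determines $\Tame_g$ in every genus.

\begin{theorem}\label{main}
Let $g\geq 2$. If $g$ is even, then
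$$\Tame_g=\sum_{j=g/2}^{g-1}2^{2g-j}\binom{g-1}{2j-g}\,C_j\, .$$
If $g$ is odd, then $\Tame_g=0$.
\end{theorem}

\noindent The first values are
$$\Tame_2=8\, ,\quad \Tame_4=608\, ,\quad \Tame_6=65280\, ,\quad \Tame_8=8132096\, .$$
Theorem \ref{main} counts distinct covers. The degree of $\varphi$ over $k$ is larger, because $\varphi$ is inseparable.

\begin{theorem}\label{insep}
Let $X$ be a general curve of genus $g\geq 2$ over $k$. Every point of the scheme $\varphi^{-1}(X)$ has length $2^g$. In particular, the degree of $\varphi$ over $k$ is $2^g\,\Tame_g$.
\end{theorem}

Let $R$ be a complete discrete valuation ring of characteristic 0 with residue field $k$. An odd cover in characteristic 0 has {\em good reduction} if it extends to a point of $\cH_g$ over a finite extension of $R$.

\begin{corollary}\label{red}
Let $\mathcal{X}$ be a smooth projective curve of genus $g\geq 3$ over $R$ whose two geometric fibers are general. Of the $\Alt_g$ odd covers of the geometric generic fiber, exactly $2^g\,\Tame_g$ have good reduction.
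\end{corollary}

In genus 4, for example, 9728 of the 3014656 odd covers have good reduction. For even $g$, Theorem \ref{main} can be written as
$$\Tame_g=\frac{4^g}{\pi}\int_{-\sqrt2}^{\sqrt2}x^g(x+1)^{g-1}\sqrt{2-x^2}\,dx\, .$$
The covers with good reduction therefore have exponential growth rate $16+8\sqrt2$, while $\Alt_g$ has growth rate 128 by \cite{FMNP}.

\subsection{Results for pseudotame covers}

We obtain Theorem \ref{main} by solving a larger problem in which some wild ramification is permitted. Following \cite{SY}, a separable cover $f$ is {\em pseudotame} at $x\in X$ if the first exponent not divisible by 4 in the Taylor series\footnote{At a pole of $f$, we expand $1/f$ instead.} of $f$ at $x$ is odd. The cover is pseudotame if the condition holds at every point. Tame covers are pseudotame.

A separable cover of degree $2g+1$ has {\em type $w$} if its ramification consists of

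\vspace{5pt}
\noindent $\bullet$ $w$ points of index 4 and different exponent 4,

\vspace{5pt}
\noindent $\bullet$ $3g-2w$ points of index 3.

\vspace{5pt}
\noindent On a general curve, the pseudotame covers of degree $2g+1$ are the points of a finite scheme $Z$ defined in Section \ref{sZ}. Each has type $w$ for some $w$. The {\em multiplicity} of a cover of type $w$ is the positive integer
$$\mu(f)=2^{-w}\,\text{length}_f(Z)\, .$$
For $w=0$, it is the length of $\varphi^{-1}(X)$ at $f$. Let $\mathsf{N}_{g,w}$ be the sum of the multiplicities of the covers of type $w$, and let
$$\mathsf{P}_g(x)=2^g\sum_{g/2\,\leq\, j\,\leq\, g-1}\binom{g-1}{2j-g}\,C_j\,(x+2)^{2g-j}\, .$$

\begin{theorem}\label{pseudo}
Let $g\geq 2$ and $w\geq 0$. If $w\equiv g \bmod 2$, then $\mathsf{N}_{g,w}$ is the coefficient of $x^w$ in $\mathsf{P}_g(x)$. Otherwise, $\mathsf{N}_{g,w}=0$.
\end{theorem}

\begin{table}[ht]
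\centering
\begin{tabular}{c|ccccccc}
 & $w=0$ & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
$g=2$ & 32 & 0 & 24 & 0 & 0 & 0 & 0\\
$g=3$ & 0 & 1024 & 0 & 256 & 0 & 0 & 0\\
$g=4$ & 9728 & 0 & 26880 & 0 & 4320 & 0 & 32
\end{tabular}
\caption{The numbers $\mathsf{N}_{g,w}$ in low genus}\label{tab}
\end{table}

The scheme $Z$ is the locus of pencils for which a certain map of vector bundles on a curve has a kernel. A Chern class gives the total length of $Z$, but does not separate the tame covers from the wild ones. We therefore count line subsheaves of the kernel, one degree at a time. Each cover then yields an excess component, and its type can be read from the excess contribution. The calculation is in Section \ref{sexcess}. Theorem \ref{insep} is proven in Section \ref{sinsep} by a separate argument.

\section{Projective structures}

The Schwarzian below is the symbol of Sugiyama and Yasuda \cite{SY}, in an interpretation due to Hoshi (see \cite[Section 4]{KLW}). The associated ruled surface appears as a Frobenius-projective structure in \cite{Hos} and as a conic bundle in \cite{KLW}. We include proofs, since we need explicit formulas in families and also the parity of the ruled surface.

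\subsection{The Schwarzian}

Let $X$ be a nonsingular connected projective curve of genus $g$ over $k$. Let $Y$ be the curve whose structure sheaf consists of the fourth powers in $\cO_X$, and let
$$\pi:X\rightarrow Y$$
be the natural map of degree 4. A {\em coordinate} on $X$ is a local function $t$ for which $dt$ has no zeros. Then $y=t^4$ is a coordinate on $Y$, and every function has a unique expansion
\begin{equation}\label{exp}
f=a_0+a_1t+a_2t^2+a_3t^3
\end{equation}
where the $a_i$ are functions on $Y$. We have $df/dt=a_1+a_3t^2$. If $df\neq 0$, let
$$\{f,t\}=\frac{a_1a_3+a_2^2}{a_1^2+a_3^2\,y}\, .$$

In terms of the Hasse derivatives $f_i$ of $f$, the expression equals $(f_1f_3-f_2^2)/f_1^2$. Over $\mathbb{Q}$, the latter is one sixth of the classical Schwarzian. The chain rule
\begin{equation}\label{chain}
\{f,t\}\,dt^2=\{f,u\}\,du^2+\{u,t\}\,dt^2
\end{equation}
is an identity over $\mathbb{Z}$ among Taylor coefficients, so it holds over $k$. Functions on $Y$ are constants for the first three Hasse derivatives. Hence, $\{f,t\}$ is invariant under M\"obius transformations of $f$ with coefficients in $\cO_Y$. These formulas remain valid after \'etale base change on $Y$ and after tensoring with a $k$-algebra.

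\begin{lemma}[\cite{SY}]\label{reg}
A separable cover $f$ is pseudotame at $x$ if and only if $\{f,t\}$ is regular at $x$.
\end{lemma}

\begin{proof}
Assume $t(x)=0$ and $f(x)\neq\infty$. Let $n_i$ be the order of $a_i$ in $y$. The first exponent of $f$ not divisible by 4 is the least of $4n_1+1$, $4n_2+2$, $4n_3+3$. The denominator of $\{f,t\}$ has order $\min(2n_1,2n_3+1)$.

If the least is $4n_1+1$, then $n_1\leq n_2,n_3$, and the numerator has order at least $2n_1$. If it is $4n_3+3$, then $n_3<n_1,n_2$, and the numerator has order at least $2n_3+1$. If it is $4n_2+2$, then $n_2<n_1$ and $n_2\leq n_3$. The numerator then has order $2n_2$, and there is a pole.
\end{proof}

For two coordinates $t$ and $u$, the unit $(du/dt)^2$ lies in $\cO_Y$. The local generators $dt^2$ therefore define a line bundle $\Theta$ on $Y$ satisfying
$$\pi^*\Theta=K_X^2\, ,\qquad \Theta^2\cong K_Y\, .$$

The Cartier operator of $X$ sends $h^2\,dt$ to $0$ and $h^2t\,dt$ to $h\,dt$. The curve $X$ is {\em ordinary} if the Cartier operator is injective on $H^0(X,K_X)$. A general curve is ordinary \cite{FG}. A global section of $\Theta$ is locally $h^4dt^2$, so it is the square of a regular form killed by the Cartier operator. Since $\chi(\Theta)=0$, we have
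\begin{equation}\label{van}
H^0(Y,\Theta)=H^1(Y,\Theta)=0
\end{equation}
for ordinary $X$.

\subsection{The ruled surface}

\begin{proposition}\label{ruled}
Let $X$ be ordinary. There exist a line bundle $Q$ of degree $1-g$ on $X$ and a rank 2 subbundle
$$E\subset\pi_*Q$$
of degree 0 which is locally of the form $\cO_Y\oplus\cO_Y\,t$ for a trivialization of $Q$ and a coordinate $t$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1.} We construct $E$ and $Q$, without the conditions on the degrees.

Suppose first that $f$ and $t$ are coordinates with $\{f,t\}=0$. Near a given point, translate $t$ so that it vanishes there. Then $a_1$ is a unit. With $c=a_2/a_1$, we have $a_3=c^2a_1$ and
$$f=a_0+a_1\,\frac{t+c^3y}{1+ct}\, .$$
So $f$ and $t$ differ by an element of $\text{PGL}_2(\cO_Y)$. The element is unique, since $1,t,t^2$ are independent over $\cO_Y$.

Cover $X$ by open sets with coordinates $t_i$. By \eqref{chain} and \eqref{van}, there are local functions $\sigma_i$ on $Y$ with
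$$\{t_j,t_i\}\,dt_i^2=\sigma_i\,dt_i^2-\sigma_j\,dt_j^2\, .$$
Given $x\in X$, translate $t_i$ so that $t_i(x)=0$. The equation $a=\sigma_i(1+a^2t_i^4)$ defines an \'etale neighborhood of $\pi(x)$. After shrinking, $u=t_i+at_i^3$ is a coordinate there with $\{u,t_i\}=\sigma_i$. Any two coordinates $u,u'$ obtained in this way satisfy $\{u',u\}=0$ by \eqref{chain}.

The resulting M\"obius transformations define a $\PP^1$-bundle $P\rightarrow Y$, and the functions $u$ define a map $X\rightarrow P$ over $Y$. By Tsen's theorem, $P$ carries a line bundle $\cO_P(1)$ of fiber degree 1. Let $E$ be its direct image on $Y$, and let $Q$ be its pull-back to $X$. Then $E\subset\pi_*Q$ has the required local form. The differential of $X\rightarrow P$ identifies $T_X$ with the pull-back of $T_{P/Y}$, so
\begin{equation}\label{degQ}
2-2g=2\deg Q-4\deg E\, .
\end{equation}

\vspace{5pt}
\noindent\textbf{Step 2.} We show that $\End(E)\otimes\Theta$ has no cohomology.

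The quotient $\End(E)/\cO_Y$ is the sheaf of vertical vector fields on $P$. Restriction to $X$ embeds $(\End(E)/\cO_Y)\otimes\Theta$ in $\pi_*K_X$ as the sheaf of forms
$$(\alpha+\beta t+\gamma t^2)\,dt\, ,\qquad \alpha,\beta,\gamma\in\cO_Y\, .$$
These forms are killed by the square of the Cartier operator, so there are no nonzero global sections. By \eqref{van}, $H^0(\End(E)\otimes\Theta)=0$. The Euler characteristic is 0, so $H^1$ also vanishes.

\vspace{5pt}
\noindent\textbf{Step 3.} We show that $\deg E$ is even.\footnote{The argument is a form of Mumford's parity argument \cite{Mum}. For the relation between odd ramification and the parity of theta characteristics in characteristic 0, see Serre \cite{Ser}.}

The determinant is a nondegenerate $K_Y$-valued quadratic form on $\End(E)\otimes\Theta$. For a line subbundle $E_1\subset E$, the rank 2 subbundle $F=E^\vee\otimes E_1\otimes\Theta$ is isotropic, with quotient $F^\vee\otimes K_Y$. By Step 2, $H^0(F)=0$ and the connecting map
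$$\partial:H^0(F^\vee\otimes K_Y)\rightarrow H^1(F)=H^0(F^\vee\otimes K_Y)^\vee$$
is an isomorphism. If $\xi_i$ are local lifts of a section $\xi$, then $\langle\partial\xi,\xi\rangle\in H^1(K_Y)$ is represented by the coboundary $\det\xi_i-\det\xi_j$. So $\partial$ is a nondegenerate alternating form, and $h^1(F)$ is even. Since
$$-h^1(F)=\chi(F)=2\deg E_1-\deg E\, ,$$
the degree of $E$ is even.

After twisting by a line bundle on $Y$, we have $\deg E=0$. Then $\deg Q=1-g$ by \eqref{degQ}.
\end{proof}

We call the coordinates $t$ of Proposition \ref{ruled} {\em projective}. Any two differ by an element of $\text{PGL}_2(\cO_Y)$. For a separable cover $f$, the local expressions $\{f,t\}\,dt^2$ in projective coordinates therefore glue to a rational section of $\Theta$. By Lemma \ref{reg} and \eqref{van}, $f$ is pseudotame if and only if
\begin{equation}\label{cone}
a_1a_3=a_2^2
\end{equation}
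in projective coordinates.

\section{Covers of a general curve}

\subsection{A dimension count}

\begin{proposition}\label{dim}
Let $X$ be a general curve of genus $g\geq2$ over $k$.
\begin{enumerate}
\item[(i)] Every nonconstant rational function on $X$ has degree at least $(g+2)/2$.
\item[(ii)] There are finitely many pseudotame covers $X\rightarrow\PP^1$ of degree at most $2g+1$. Each has degree $2g+1$, has type $w$ for some $w$, and takes distinct values at its ramification points.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider pairs $(X,f)$, where $X$ varies and $f$ is a separable map of degree $d$ to a fixed $\PP^1$. Deformations are governed by the torsion sheaf $f^*T_{\PP^1}/T_X$, so the pairs form a smooth stack of dimension
$$b=2d+2g-2\, .$$
A $\text{PGL}_2$-invariant locus which dominates $\cM_g$ must have dimension at least $3g$. Statement (i) follows for separable functions. Every other nonconstant function is a power of a separable one.

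For (ii), add $n$ distinct points $x_i\in X$ with $f(x_i)\neq\infty$. The dimension becomes $b+n$. On the bundle of choices of a high order jet of a local parameter at each $x_i$, the Taylor coefficients of $f$ at the $x_i$ define a map to an affine space. The map is smooth. Indeed, arbitrary first order changes $f+\epsilon h_i$ near the $x_i$ can be glued to the constant deformation elsewhere by the vector fields $h_i/df$, which are regular in punctured neighborhoods of the $x_i$. Independent linear conditions on the Taylor coefficients therefore have the expected codimension.

Suppose $f$ is pseudotame with ramification divisor $\sum\delta_ix_i$. The $\delta_i$ are positive and even, and their sum is $b$. At $x_i$, the Taylor coefficient of index $j$ vanishes whenever $1\leq j\leq\delta_i$ and $4\nmid j$. These are $\delta_i-\lfloor\delta_i/4\rfloor$ conditions. The locus of such pairs has dimension at most
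$$\sum_{i=1}^n\left(1+\left\lfloor\frac{\delta_i}{4}\right\rfloor\right)\ \leq\ \sum_{i=1}^n\frac{\delta_i}{2}\ =\ d+g-1\ \leq\ 3g\, .$$
Dominance forces $d=2g+1$ and $\delta_i\in\{2,4\}$ for all $i$. A general curve then has finitely many such covers, and no further linear condition can hold. So the values $f(x_i)$ are distinct, and the fourth Taylor coefficient is nonzero when $\delta_i=4$.
\end{proof}

\subsection{The scheme of pseudotame pencils}\label{sZ}

From now on, $X$ is general of genus $g\geq2$, and all coordinates $t$ are projective.

Let $G$ be the variety of pencils $(L,V)$ of degree $2g+1$ on $X$, with base points allowed. It is a $\text{Gr}(2,g+2)$-bundle over $\Pic^{2g+1}(X)$, so it is nonsingular of dimension $3g$. Let $\cL$ be a Poincar\'e bundle, and let $\cV$ be the tautological rank 2 bundle on $G$. We write $\pr$ for every projection along $X$ or $Y$.

On $Y\times G$, we have the rank 4 bundles
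$$\cA=\pi_*(Q\otimes\cL^{-1})\, ,\qquad \cB=\cV^\vee\otimes(\pi_*Q/E)\, ,$$
and the map
$$\Phi:\cA\rightarrow\cB\, ,\qquad \Phi(e)(s)=es \bmod E\, .$$
For a line bundle $N$ on $X$, $\deg\pi_*N=\deg N+3g-3$. The degrees of $\cA$ and $\cB$ along $Y$ are therefore $-3$ and $4g-4$. The determinant of $\Phi$ is a section of
$$\Lambda=\det\cB\otimes\det\cA^{-1}\, ,$$
which has degree $4g-1$ along $Y$. We view $\det\Phi$ as a section of the rank $3g$ bundle $\pr_*\Lambda$ and define
$$Z\subset G$$
to be its zero scheme.

Away from the base points, trivialize $\cL$ so that $\cV$ has basis $1,f$. Expand $f$ as in \eqref{exp}, and write $e=e_0+e_1t+e_2t^2+e_3t^3$. The components of $\Phi(e)$ are the coefficients of $t^2$ and $t^3$ in $e$ and in $ef$. So $\Phi$ is block triangular, and $\Phi(e)=0$ is equivalent to
\begin{equation}\label{hankel}
e_2=e_3=0\, ,\qquad
\begin{pmatrix}a_2&a_1\\ a_3&a_2\end{pmatrix}\begin{pmatrix}e_0\\ e_1\end{pmatrix}=0\, .
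\end{equation}
Up to a unit, $\det\Phi=a_1a_3+a_2^2$.

\begin{lemma}\label{fiber}
The points of $Z$ are the pseudotame covers of degree $2g+1$. The open and closed subscheme of $Z$ supported on the covers of type 0 is $\varphi^{-1}(X)$.
\end{lemma}

\begin{proof}
A pencil lies in $Z$ exactly when the associated function $f$ satisfies \eqref{cone}. If $f$ is also inseparable, then $a_1=a_3=0$ and hence $a_2=0$. Then $f$ is a fourth power, and $\deg f\geq 2g+4$ by Proposition \ref{dim}(i), a contradiction. So $f$ is pseudotame, and there are no base points by Proposition \ref{dim}(ii).

Now let $f$ be a deformation of a cover of type 0 over an Artin local $k$-algebra $A$, with constant domain $X\times\Spec A$. We must prove that \eqref{cone} holds if and only if, formally near each ramification point, $f=\lambda+u^3$ for some $\lambda\in A$ and some coordinate $u$.

If $f=\lambda+u^3$, then $\{f,u\}=0$, so $\{f,t\}=\{u,t\}$ is regular. Hence, $\{f,t\}\,dt^2$ is a global section of $\Theta\otimes A$, and it vanishes by \eqref{van}.

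Conversely, assume \eqref{cone}, and let $t$ vanish at the ramification point. Then $a_3$ is a unit, and
$$f=a_0'+a_3u^3\, ,\qquad u=t+a_2/a_3\, ,$$
for a function $a_0'\in A[[y]]=A[[u^4]]$. So $f-\lambda$ is $u^3$ times a unit for some $\lambda\in A$, and the unit has a cube root.
\end{proof}

\subsection{Local equations}\label{sloc}

Let $f\in Z$ have type $w$, with wild points $z_1,\ldots,z_w$. Expand the universal pencil as in \eqref{exp}, in a coordinate vanishing at $z_i$. For the cover $f$, the function $a_1$ has a simple zero at $\pi(z_i)$, and $a_2$ and $a_3$ vanish there. Over an \'etale neighborhood $U$ of $f$ in $G$, the equation $a_1=0$ is therefore the graph of a map $\epsilon_i:U\rightarrow Y$. Let
$$b_i=a_2(\epsilon_i)\in\cO_U\, .$$
The value of $\det\Phi$ at $\epsilon_i$ is $b_i^2$ times a unit.

Since $w\leq 3g/2$, we have $4g-1-w>2g-2$. The values at $\epsilon_1,\ldots,\epsilon_w$ are therefore part of a system of linear coordinates on the bundle $\pr_*\Lambda$. After shrinking $U$, the ideal of $Z$ is
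\begin{equation}\label{ideal}
(b_1^2,\ldots,b_w^2,\,b_{w+1},\ldots,b_{3g})\, ,
\end{equation}
where $f$ is the only common zero of $b_1,\ldots,b_{3g}$. The $b_i$ form a regular sequence, so
$$\mu(f)=2^{-w}\,\text{length}_f(Z)=\text{length}\ \cO_U/(b_1,\ldots,b_{3g})\, .$$

\section{Proof of Theorem \ref{pseudo} via excess intersection}\label{sexcess}

\subsection{Line subsheaves of the kernel}

Let $m$ be a large integer, and let $\cP$ be a Poincar\'e bundle on $Y\times\Pic^m(Y)$. The sheaf $\pr_*(\cA\otimes\cP)$ is a vector bundle of rank $4m-4g+1$. Let
$$W_m\rightarrow G\times\Pic^m(Y)$$
be the associated bundle of lines. A point of $W_m$ consists of a pencil, a line bundle $M$, and a nonzero section $e$ of $\cA\otimes M$ up to scale. The variety $W_m$ is nonsingular and projective of dimension $4m$.

The vector bundle
$$F_m=\pr_*(\cB\otimes\cP)\otimes\cO_{W_m}(1)$$
has rank $4m$ and carries the section $\Phi(e)$. We will calculate
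$$\mathsf{I}_m=\int_{W_m}c_{4m}(F_m)$$
in two ways.

Over the zero scheme of the section, we have $(\det\Phi)\,e=0$. Since $e$ is nonzero on every fiber, $\det\Phi=0$. So the zero scheme maps to $Z$ and is a disjoint union of schemes $Z_{m,f}$ indexed by the points $f\in Z$. By \cite[Propositions 6.1(a) and 14.1]{IT},
\begin{equation}\label{sum}
\mathsf{I}_m=\sum_{f\in Z}\mathsf{I}_{m,f}\, ,\qquad
\mathsf{I}_{m,f}=\int c(F_m)\cap\mathsf{s}(Z_{m,f},W_m)\, ,
\end{equation}
where $\mathsf{s}$ is the Segre class.

\subsection{The contribution of a cover}

We denote the coefficient of $\tau^n$ in a series by $[\tau^n]$.

\begin{proposition}\label{local}
Let $f\in Z$ have type $w$. Then $w\equiv g\bmod 2$ and, for large $m$,
$$\mathsf{I}_{m,f}=\mu(f)\cdot[\tau^{2m}]\ \frac{\tau^{3g}\,(\tau+\tau^{-1})^w}{(1-\tau^2)^{2g+1}}\, .$$
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{sloc}. Let $A=\cO_{Z,f}$.

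\vspace{5pt}
\noindent\textbf{Step 1.} The kernel.

Consider $\Phi$ on $Y\times\Spec A$, where its determinant vanishes. In a coordinate centered at an unramified point, $a_1$ is a unit. At a point of index 3, $a_3$ is a unit. By \eqref{hankel}, $\Phi$ has constant rank 3 away from the points $\pi(z_i)$, and its kernel there is a line subbundle. In a punctured neighborhood of $\pi(z_i)$, the kernel is generated by
$$\kappa_i=1+\frac{a_2}{a_1}\,t\, .$$
Extend the kernel to a line bundle $\cK$ on $Y\times\Spec A$ by taking $\kappa_i$ as a generator near $\pi(z_i)$.

Let $\cK_0$ be the restriction of $\cK$ to the closed fiber. There $a_2/a_1$ is regular, so $\cK_0$ is the kernel of $\Phi$ at $f$. The inclusion of $\cK_0$ in $\cA$ is a section of $Q\otimes L^{-1}\otimes\pi^*\cK_0^{-1}$ on $X$. The section does not vanish at the unramified points or at the wild points. At a point of index 3, it is $t+a_2/a_3$ and has a simple zero. Hence,
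$$-3g-4\deg\cK_0=3g-2w\, .$$
We conclude that $\deg\cK_0=-(3g-w)/2$ and $w\equiv g\bmod 2$.

\vspace{5pt}
\noindent\textbf{Step 2.} The scheme $Z_{m,f}$.

Over any $A$-scheme, a solution $e$ of $\Phi(e)=0$ away from the wild points is the same as a section $\alpha$ of $\cK\otimes M$. Near $\pi(z_i)$,
$$e=\alpha+\frac{\alpha\,a_2}{a_1}\,t\, .$$
So $e$ is regular there if and only if $\alpha$ is regular and $b_i\,\alpha(\epsilon_i)=0$.

The pairs $(M,\alpha)$, with $\alpha$ nonzero on every fiber, are parameterized by
$$S=\Sym^c(Y)\, ,\qquad c=m-\frac{3g-w}{2}\, .$$
Let $\alpha_i$ be the equation in $U\times S$ of the locus where the divisor contains $\epsilon_i$. By \eqref{ideal}, $Z_{m,f}$ is isomorphic to the subscheme of $U\times S$ defined by
\begin{equation}\label{eqs}
b_i^2=b_i\alpha_i=0\ \ \ (i\leq w)\, ,\qquad b_i=0\ \ \ (i>w)\, .
\end{equation}
Its support is $\{f\}\times S$.

\vspace{5pt}
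\noindent\textbf{Step 3.} The Segre class.

Let $S_i\subset S$ be the locus of divisors containing $\pi(z_i)$. The $S_i$ have a common numerical class $\eta$. For $I\subset\{1,\ldots,w\}$, the intersection $S_I=\bigcap_{i\in I}S_i$ is transverse.

The normal cone of the ideal $(b^2,b\alpha)$ in the plane is
$$\Spec\ k[b,\alpha,T_1,T_2]\,/\,(b^2,\ b\alpha,\ \alpha T_1-bT_2)\, .$$
It has two components:

\vspace{5pt}
\noindent $\bullet$ $\{b=T_1=0\}$, with multiplicity 1,

\vspace{5pt}
\noindent $\bullet$ $\{b=\alpha=0\}$, with multiplicity 2.

\vspace{5pt}
\noindent At a point of $\{f\}\times S$, the functions $b_1,\ldots,b_{3g}$ and those $\alpha_i$ which vanish at the point form a regular sequence. They therefore define a flat map to an affine space. Normal cones commute with products and with flat pull-back.

The equations \eqref{eqs} embed the normal cone of $Z_{m,f}\subset U\times S$ in a vector bundle whose restriction to $S$ is
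$$\cO^{3g}\oplus\bigoplus_{i=1}^w\cO(S_i)\, .$$
By the local description, the cone has one component for each $I$, with multiplicity $2^{|I|}\mu(f)$. The component is the vector bundle over $S_I$ obtained by omitting the trivial summands which correspond to $b_i^2$ for $i\notin I$. Up to numerical equivalence,
\begin{equation}\label{segre}
\mathsf{s}(Z_{m,f},U\times S)=\mu(f)\sum_I\frac{(2\eta)^{|I|}}{(1+\eta)^w}\cap[S]=\mu(f)\,(1+\xi)^w\cap[S]\, ,
\end{equation}
where $\xi=\eta/(1+\eta)$.

\vspace{5pt}
\noindent\textbf{Step 4.} The integral.

For a scheme embedded in a nonsingular variety, the product of the Segre class with the Chern class of the ambient tangent bundle is independent of the embedding \cite[Example 4.2.6]{IT}. By \eqref{sum} and \eqref{segre},
$$\mathsf{I}_{m,f}=\mu(f)\int_S\frac{c(F_m)}{c(T_{W_m})}\,c(T_S)\,(1+\xi)^w\, .$$

Let $\mathcal{D}\subset Y\times S$ be the universal divisor. On $Y\times S$, we have $\cP\otimes\cO_{W_m}(1)\cong\cK_0^{-1}(\mathcal{D})$. The tangent bundles of $G$ and $\Pic^m(Y)$ are trivial on $S$. By the Euler sequence, up to trivial summands,
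$$F_m-T_{W_m}=R\pr_*\big((\cB-\cA)\otimes\cK_0^{-1}(\mathcal{D})\big)\ \in K(S)\, .$$
Here $\cB-\cA\in K(Y)$ has rank 0 and degree $4g-1$, so it is a combination of points of total degree $4g-1$. Each point contributes a line bundle of class $\eta$. Therefore,
$$\frac{c(F_m)}{c(T_{W_m})}=(1+\eta)^{4g-1}=(1-\xi)^{1-4g}\, .$$

By adjunction and Macdonald's formula \cite{Mac} for the Euler characteristics of symmetric products,\footnote{The formula holds over $k$, since $Y$ lifts to characteristic 0.}
$$\int_S\xi^j\,c(T_S)=\chi\big(\Sym^{c-j}(Y)\big)=[q^c]\ q^j(1-q)^{2g-2}\, .$$
We obtain
\begin{equation}\label{av}
\mathsf{I}_{m,f}=\mu(f)\cdot[q^c]\ \frac{(1+q)^w}{(1-q)^{2g+1}}\, .
\end{equation}
The substitution $q=\tau^2$ completes the proof.
\end{proof}

Equation \eqref{cone} defines an $A_1$ singularity, and the wild points of $f$ are the points which pass through its vertex. The factor $(1+q)^w$ in \eqref{av} is the one familiar from the formula of Abramovich and Bertram \cite{AB} for curves meeting a $(-2)$-curve.

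\subsection{The global integral}

\begin{proposition}\label{global}
For large $m$, we have
$$\mathsf{I}_m=[\tau^{2m}]\ \frac{\tau^{3g}\,\mathsf{P}_g(\tau+\tau^{-1})}{(1-\tau^2)^{2g+1}}\, .$$
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1.} Reduction to a coefficient.

We work up to numerical equivalence. Normalize $\cL$ and $\cP$ to be trivial along a point of $X$ and its image in $Y$. Let $\theta_1,\theta_2,\theta_3$ be the pull-backs to $\Pic^{2g+1}(X)\times\Pic^m(Y)$ of the theta class of $X$ under the maps sending $(L,M)$ to
$$L\, ,\qquad \pi^*M\, ,\qquad \pi^*M\otimes L^{-1}\, .$$
The composition of $\pi^*$ with its dual, the norm, is multiplication by 4. So the theta class of $Y$ is $\theta_2/4$, and $\pi^*$ has degree $4^g$. The quadratic form $r_1x_1^2+r_2x_2^2+r_3(x_2-x_1)^2$ has determinant $r_1r_2+r_1r_3+r_2r_3$, so
\begin{equation}\label{theta}
\int\exp(r_1\theta_1+r_2\theta_2+r_3\theta_3)=4^g\,(r_1r_2+r_1r_3+r_2r_3)^g\, .
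\end{equation}

By Grothendieck-Riemann-Roch, as in \cite[Chapter VIII]{ACGH},
\begin{align*}
\text{ch}\,\pr_*\cL&=g+2-\theta_1\, ,\\
\text{ch}\,\pr_*\big((\pi_*Q/E)\otimes\cP\big)&=2m-\theta_2/2\, ,\\
\text{ch}\,\pr_*(\cA\otimes\cP)&=4m-4g+1-\theta_3\, .
\end{align*}
A bundle with Chern character $r-\theta$ has Chern class $e^{-\theta}$. Let $u_1,u_2$ be the Chern roots of $\cV^\vee$, let $\zeta=c_1(\cO_{W_m}(1))$, and let $h_i=u_i+\zeta$. Then,
$$c_{4m}(F_m)=(h_1h_2)^{2m}\exp\left(-\frac{\theta_2}{2h_1}-\frac{\theta_2}{2h_2}\right).$$
By the Gysin formulas for Grassmann and projective bundles \cite{DP}, the push-forward to the product of the Picard varieties is obtained by multiplying by
$$-\frac{(u_1-u_2)^2}{2}\cdot\frac{\exp(\theta_1/u_1+\theta_1/u_2)}{(u_1u_2)^{g+2}}\cdot\frac{\exp(\theta_3/\zeta)}{\zeta^{4m-4g+1}}$$
and taking the coefficient of $(u_1u_2\zeta)^{-1}$. We then apply \eqref{theta} with
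$$r_1=\frac1{u_1}+\frac1{u_2}\, ,\qquad r_2=-\frac1{2h_1}-\frac1{2h_2}\, ,\qquad r_3=\frac1\zeta\, .$$

The full expression is a homogeneous Laurent polynomial of degree $-3$, so we may set $\zeta=1$. A direct calculation then gives
$$4(r_1r_2+r_1r_3+r_2r_3)=\frac{2u_1u_2}{h_1h_2}\left(\frac{h_1}{u_1^2}+\frac{h_2}{u_2^2}\right).$$
Let $v_i=1/u_i$, and write
$$s=v_1+v_2\, ,\quad p=v_1v_2\, ,\quad \sigma=s^2+s-2p\, ,\quad \omega=-\frac{(v_1-v_2)^2}{2}\, .$$
The sum in parentheses equals $\sigma$, and $h_1h_2=1+(s+1)/p$. We conclude
\begin{equation}\label{IJ}
\mathsf{I}_m=2^g\,\mathsf{J}_{2m-g}\, ,\qquad
\mathsf{J}_n=[v_1v_2]\ \omega\,\sigma^g\left(1+\frac{s+1}{p}\right)^n .
\end{equation}

\vspace{5pt}
\noindent\textbf{Step 2.} Evaluation of the coefficient.

Let $z=\tau/(1-\tau)$ and $\Delta=p-z(s+1)$. We expand $1/\Delta$ in powers of $z$ and write $\Res$ for the coefficient of $(v_1v_2)^{-1}$. After summing the geometric series,
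$$\sum_{n\geq0}\mathsf{J}_n\tau^n=\frac{1}{1-\tau}\,\Res\frac{\omega\,\sigma^g}{p\,\Delta}\, .$$
We have $z\sigma=(s-2z)p-s\Delta$. Since the polynomial $\omega s\sigma^{g-1}$ has no constant term,
$$\sum_{n\geq0}\mathsf{J}_n\tau^n=\frac{1}{\tau}\,\Res\frac{\omega\,(s-2z)\,\sigma^{g-1}}{\Delta}\, .$$

The last residue depends only on the numerator modulo $\Delta$. It is also unchanged by the translation $\tilde v_i=v_i-z$. With $\ell=\tilde v_1+\tilde v_2=s-2z$ and $\rho=z+z^2$, we have
$$\Delta=\tilde v_1\tilde v_2-\rho\, ,\qquad \sigma\equiv\ell\,(\ell+1+2z)\ \bmod\Delta\, .$$
The residue of $\tilde v_1^{\,i}\tilde v_2^{\,j}/\Delta$ is $\rho^j$ for $i=j$ and is 0 otherwise. So the residue of $\omega\ell^n/\Delta$ vanishes for odd $n$, and
$$\Res\frac{\omega\,\ell^{2j}}{\Delta}=\left[\binom{2j}{j}-\binom{2j}{j-1}\right]\rho^{j+1}=C_j\,\rho^{j+1}\, .$$
Now expand $\ell^g(\ell+1+2z)^{g-1}$, and substitute
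$$1+2z=\frac{1+\tau}{1-\tau}\, ,\qquad \rho=\frac{\tau}{(1-\tau)^2}\, .$$
The result is
\begin{align*}
\sum_{n\geq0}\mathsf{J}_n\tau^n
&=\sum_j\binom{g-1}{2j-g}C_j\,\frac{\tau^j(1+\tau)^{2g-1-2j}}{(1-\tau)^{2g+1}}\\
&=\frac{\tau^{2g}}{(1-\tau^2)^{2g+1}}\sum_j\binom{g-1}{2j-g}C_j\,(\tau+\tau^{-1}+2)^{2g-j}\, .
\end{align*}
The Proposition follows from \eqref{IJ}.
\end{proof}

\subsection{Comparison}

We can now prove Theorem \ref{pseudo}. The vanishing for $w\not\equiv g \bmod 2$ is part of Proposition \ref{local}. Let $\mathsf{P}_g^+$ be the sum of the terms of $\mathsf{P}_g$ with exponent congruent to $g$ modulo 2, and let
$$\mathsf{R}(x)=\mathsf{P}_g^+(x)-\sum_w\mathsf{N}_{g,w}\,x^w\, .$$
The degree of $\mathsf{R}$ is at most $3g/2$.

The other terms of $\mathsf{P}_g$ contribute only odd powers of $\tau$ in Proposition \ref{global}. By \eqref{sum} and Propositions \ref{local} and \ref{global}, the even power series
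$$\frac{\tau^{3g}\,\mathsf{R}(\tau+\tau^{-1})}{(1-\tau^2)^{2g+1}}$$
is a polynomial. So $\mathsf{R}(\tau+\tau^{-1})$ vanishes to order at least $2g+1$ at $\tau=\pm1$. Then $\mathsf{R}(x)$ vanishes to order at least $g+1$ at both $x=2$ and $x=-2$. Since $2g+2>3g/2$, we have $\mathsf{R}=0$. \qed

\vspace{10pt}
The total length of $Z$ provides a numerical check. Up to a twist by $(\det\cV^\vee)^2$, the bundle $\pr_*\Lambda$ has Chern character $3g-4\theta_1$. The Gysin formula yields
$$\sum_w2^w\,\mathsf{N}_{g,w}=\int_Gc_{3g}(\pr_*\Lambda)=8^g\sum_{i=0}^g(-2)^i\binom{g}{i}C_{2g-i}\, ,$$
which is $2^{-g}$ times the right side of \eqref{alt}. The values for $g=2,3,4$ are $128$, $4096$, and $188416$, in agreement with Table \ref{tab}.

\section{Proof of Theorems \ref{main} and \ref{insep}}\label{sinsep}

\subsection{A determinant}

Let $f:X\rightarrow\PP^1$ be an odd cover with ramification points $x_1,\ldots,x_{3g}$ and finite branch points $\lambda_i=f(x_i)$. Let $\omega_1,\ldots,\omega_g$ be a basis of $H^0(X,K_X)$. After trivializing $K_X$ at each $x_i$, we can form the square matrix
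$$\mathsf{M}=\big(\,\omega_j(x_i)^4\,\lambda_i^{\,n}\,\big)\, .$$
The rows are indexed by $1\leq i\leq 3g$. The columns are indexed by $1\leq j\leq g$ and $0\leq n\leq2$. The invertibility of $\mathsf{M}$ does not depend on these choices or on the affine coordinate of $\PP^1$.

\begin{lemma}\label{det}
For every odd cover of a general curve over $k$, the matrix $\mathsf{M}$ is invertible.
\end{lemma}

\begin{proof}
We first show that, for an odd cover of any curve, the $3g$ vectors
$$\big(\omega_1(x_i),\ldots,\omega_g(x_i)\big)\in k^g$$
can be partitioned into three bases. By Edmonds' theorem \cite{Ed}, a finite set of vectors is a union of three independent sets if every subset of rank $r$ has at most $3r$ elements. The condition is clear for $r=g$. If $r<g$, the subset is a special divisor $D$, and Clifford's theorem gives
$$\deg D-r=h^0(D)-1\leq\frac{\deg D}{2}\, .$$
So $\deg D\leq2r$, and the partition exists.

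Now let the cover vary. Odd covers of a fixed $\PP^1$ with finite ordered branch points form a stack which is \'etale over $\mathbb{A}^{3g}$ via $\lambda_1,\ldots,\lambda_{3g}$. Let $H$ be an irreducible \'etale chart on which $\mathsf{M}$ is defined. The $\lambda_i$ are a separating transcendence basis of $k(H)$. The monomials $\prod\lambda_i^{n_i}$ with $0\leq n_i\leq3$ are therefore linearly independent over the subfield $k(H)^4$.

For a set $I$ of $g$ indices, let $\Delta_I=\det(\omega_j(x_i))_{i\in I}$. The Laplace expansion is
$$\det\mathsf{M}=\sum_{I_0\sqcup I_1\sqcup I_2}\big(\Delta_{I_0}\Delta_{I_1}\Delta_{I_2}\big)^4\ \prod_{i\in I_1}\lambda_i\ \prod_{i\in I_2}\lambda_i^2\, .$$
Distinct partitions give distinct monomials. The coefficients are fourth powers, and at least one is nonzero. Hence, $\det\mathsf{M}\neq0$ in $k(H)$.

The locus in $\cH_g$ over $k$ where $\mathsf{M}$ is singular thus has dimension less than $3g-3$, and it does not dominate $\cM_g$.
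\end{proof}

\subsection{Proof of Theorem \ref{insep}}

Let $f$ be an odd cover of the general curve $X$, with pencil $(L,V)$. By Lemma \ref{fiber}, we must show that $A=\cO_{Z,f}$ has length $2^g$.

\vspace{5pt}
\noindent\textbf{Step 1.} Elementary modifications.

For a reduced divisor $D$ on $X$, or a deformation of one, let
$$E_D=\ker\big(E\rightarrow\pi_*(Q|_D)\big)\, .$$
Consider an infinitesimal deformation of $f$ in $Z$. By Step 1 of Proposition \ref{local}, the kernel of $\Phi$ is a line subbundle $M^{-1}$ with $\deg M=3g/2$. The corresponding section $e$ vanishes on a deformation $D$ of $x_1+\cdots+x_{3g}$. Multiplication by $e$ defines a map
$$\cV\otimes\cO_Y\rightarrow E_D\otimes M\, .$$
On the closed fiber, the map is injective since $f\notin k(Y)$, and both bundles have degree 0. So the map is an isomorphism.

Conversely, let $(D,M)$ be a deformation for which $E_D\otimes M$ is trivial. The sections of $E_D\otimes M$ define a pencil in $Q\otimes\pi^*M(-D)$ which lies in $Z$. The two constructions are inverse. Hence, $\Spec A$ parameterizes the deformations of $(D,M)$ which keep $E_D\otimes M$ trivial.

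\vspace{5pt}
\noindent\textbf{Step 2.} The tangent space.

Let $t_i$ be a coordinate vanishing at $x_i$, and let $y_i=t_i^4$. Near $\pi(x_i)$, the bundle $E_D$ has basis $y_i,t_i$. If $x_i$ moves to $t_i=\epsilon\gamma_i$ with $\epsilon^2=0$, the basis becomes $y_i,\,t_i+\epsilon\gamma_i$. The change of basis is $1+\epsilon\gamma_iN_i/y_i$, where
$$N_i(t_i)=y_i\, ,\qquad N_i(y_i)=0\, .$$

The fiber of $E_D\otimes M$ at $\pi(x_i)$ is $V$. There, $N_i$ is a nonzero nilpotent whose kernel is the section of $L$ vanishing at $x_i$. In a basis $s_0,s_1$ of $V$ with $f=s_1/s_0$, it is a nonzero multiple of
$$\begin{pmatrix}\lambda_i&\lambda_i^2\\ 1&\lambda_i\end{pmatrix}.$$

Let $[1/y_i]\in H^1(Y,\cO_Y)$ be the class of the principal part $1/y_i$ at $\pi(x_i)$. Let $\nu\in H^1(Y,\cO_Y)$ be a first order deformation of $M$. By Step 1, the tangent space $T$ of $\Spec A$ is the kernel of the map
$$(\gamma,\nu)\ \mapsto\ \sum_i\gamma_i\,[1/y_i]\otimes N_i+\nu\otimes\text{id}\ \in\ H^1(Y,\cO_Y)\otimes\End(V)\, .$$
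The domain has dimension $4g$. Since the identity has trace 0 in characteristic 2, the image lies in a subspace of dimension $3g$. So $\dim T\geq g$.

The rule $h\,dt\mapsto h^4\,dy$ takes a basis of $H^0(X,K_X)$ to a basis of $H^0(Y,K_Y)$. By Serre duality, $(\gamma,0)$ lies in $T$ if and only if $\gamma\,\mathsf{M}=0$. Lemma \ref{det} then forces $\gamma=0$. The projection
$$T\rightarrow H^1(Y,\cO_Y)$$
is therefore an isomorphism.

\vspace{5pt}
\noindent\textbf{Step 3.} The length.

By Step 2, $M$ defines a closed embedding of $\Spec A$ in $\Pic(Y)$, and $A$ has embedding dimension $g$. By \eqref{ideal}, $A$ is a complete intersection. So $A$ is defined by $g$ equations of order at least 2 in $g$ variables, and its length is at least $2^g$.

Let $\fm\subset A$ be the maximal ideal, and let $\fm^{[n]}$ be the ideal generated by the $n$th powers of the elements of $\fm$. Let $\tilde x_i\in X(A)$ be the points of $D$. After taking determinants in Step 1,
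$$M^2\cong(\det E)^{-1}\Big(\sum_i\pi(\tilde x_i)\Big)\, .$$
The coordinate $y_i$ of $\pi(\tilde x_i)$ lies in $\fm^{[4]}$, so $M^2$ is constant modulo $\fm^{[4]}$.

Since $Y$ is ordinary, the identity component of the 2-torsion of $\Pic^0(Y)$ is the kernel of Frobenius. Hence,
$$\fm^{[2]}\subset\fm^{[4]}\subset\fm\cdot\fm^{[2]}\, ,$$
and $\fm^{[2]}=0$ by Nakayama's lemma. The algebra $A$ is generated by $g$ elements of square 0, so its length is at most $2^g$. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{red}}

By Proposition \ref{dim}, the tame covers of degree $2g+1$ of a general curve are exactly the covers of type 0. Each has multiplicity $2^g$ by Theorem \ref{insep}, so
$$\Tame_g=2^{-g}\,\mathsf{N}_{g,0}\, .$$
By Theorem \ref{pseudo}, $\mathsf{N}_{g,0}$ equals $\mathsf{P}_g(0)$ for even $g$ and vanishes for odd $g$. Theorem \ref{main} follows.

For Corollary \ref{red}, let $\mathcal{T}\rightarrow\Spec R$ be the pull-back of $\varphi$ along the map defined by $\mathcal{X}$. The morphism $\varphi$ is representable, and its source and target are regular of the same dimension. So $\varphi$ is flat wherever it is quasi-finite, and $\mathcal{T}$ is flat and quasi-finite over $R$.

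Since $R$ is complete, the components of $\mathcal{T}$ which meet the special fiber form a finite flat $R$-scheme. Its degree is $2^g\,\Tame_g$ by Theorem \ref{insep}. Its generic fiber is reduced by generic smoothness in characteristic 0. The smooth model of a curve is unique, so the geometric points of this generic fiber are exactly the odd covers with good reduction. \qed

\end{document}
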